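# Discrete Colonel Blotto Game with Intermediate Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete Colonel Blotto game, in which two players divide $A$ and $B<A$ indivisible units among $K$ identical battlefields. For $K\ge3$, its value has remained unknown in the intermediate range $\lfloor A/K\rfloor<B<2(\lceil A/K\rceil-1)$. We solve the game throughout this range. We view the stronger player as a hider who conceals his missing units in capacitated locations, and proceed in two steps. First, we determine equilibrium marginal distributions analytically. Second, we show that these marginals can be coordinated into allocations that meet the budget exactly. The resulting closed-form value follows three regime patterns and contains parity corrections that have no continuous counterpart. We also solve the six isolated instances that were listed as open outside the intermediate range.

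## 1. Introduction

This article examines the *Colonel Blotto* game of Borel (1921) with indivisible resources. Two players simultaneously distribute their units over identical battlefields. Each battlefield goes to the player who sends more units there, and each player wants to win as many as possible. Our goal is to find the value and optimal strategies explicitly when one player is considerably stronger than the other.

The game is a standard model of electoral campaigns and of the defense of multiple sites. In security settings, resources such as patrols cannot be divided, and a defender often has far more of them than an attacker. The defender may then be able to make most sites impregnable, but not all of them.

Roberson (2006) solved the game with divisible resources. The discrete game has resisted a similar treatment. After the work of Hart (2008) and Dziubiński (2025), the latter identifies the range

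$$\lfloor A/K\rfloor<B<2(\lceil A/K\rceil-1) \tag{1}$$

as "the major unsolved case". Here the usual relaxation, which imposes budgets only in expectation, prescribes bids that the weaker player cannot afford. We address two questions: *(i) What are the value and the optimal strategies in this range? (ii) How does the indivisibility of the resources affect them?*

### 1.1. Contributions

We adapt the approach that Bahamondes and Dahan (2023) used for hide-and-seek games with capacitated locations. They solve a game in the marginal distributions analytically, and then realize those marginals by repeatedly peeling off integer allocations. In our game, the stronger player never needs more than $B+1$ units on a battlefield. His task is therefore to hide $D=K(B+1)-A$ missing units in $K$ locations of capacity $B+1$.

First, we derive the value and optimal marginals for every instance in (1) (Theorem 1). When $B$ is odd, two parity obstructions change the value, and we compute their exact cost.

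Second, we prove that the stronger player's marginals can be realized (Theorem 2). In the hide-and-seek game, every point of a simple relaxation is realizable. This fails here, so the marginals must be chosen to be both optimal and decomposable into monotone pieces.

Finally, we solve the six instances with $K=3$ that Dziubiński (2025) lists as open outside (1) (Proposition 2). This settles both open fragments named in that paper.

### 1.2. Related Work

Gross and Wagner (1950) solved the continuous game with equal budgets, and with unequal budgets on two battlefields. Roberson (2006) treated all remaining budgets. Our weaker player follows their idea of splitting her budget between two battlefields.

For the discrete game, Hart (2008) introduced the reduction to marginals that we use in Proposition 1, along with uniform distributions on odd or even bids. He solved the case $B>K\lfloor A/K\rfloor$. Liang et al. (2023) solved the case $K=2$. Dziubiński (2025) treated large families with $B\ge2(\lceil A/K\rceil-1)$, using a parity-constrained relaxation for odd $B$, as well as the case $B\le\lfloor A/K\rfloor$. Our theorem overlaps with these works when $K=2$ or $B=\lfloor A/K\rfloor$, but its proof does not use their results.

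Individual instances can be solved by linear programming (Ahmadinejad et al. 2019, Behnezhad et al. 2023); see Bichler and Ghosh (2026) for the complexity of more general versions. These algorithms do not give a formula for the value.

Realizing marginals with a constant sum is known as *joint mixability*, and Perchet et al. (2024) applied it to continuous Blotto games. Our Lemma 4 is an integer version of the theorem of Wang and Wang (2016) on monotone densities. Closely related discrete statements appear in Pebody (2018) and Norin (2019), and the case of three uniform distributions appears in Keevash and Lim (2026). We prove the form we need and claim no novelty for it. The peeling step is in the spirit of Dziubiński and Roy (2018) and Bahamondes and Dahan (2023).

Section 2 defines the game. Section 3 gives its solution, and Section 4 coordinates the stronger player's resources. Section 5 concludes. All proofs follow the references.

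## 2. Problem Description

Let $K\ge2$ and $A>B\ge1$ be integers, and write $[a..b]$ for the integers from $a$ to $b$. The stronger player S chooses $x\in\mathbb Z_{\ge0}^K$ with sum $A$. The weaker player W chooses $y\in\mathbb Z_{\ge0}^K$ with sum $B$. We call these vectors *allocations* and their entries *bids*. S maximizes, and W minimizes, the expectation of

$$\frac1K\sum_{i=1}^K\operatorname{sign}(x_i-y_i).$$

We denote the value in mixed strategies by $\operatorname{val}(A,B,K)$ and set

$$D:=K(B+1)-A,\qquad n:=\lceil B/2\rceil .$$

If $D\le0$, then S wins every battlefield. Since $\lceil A/K\rceil=B+1-\lfloor D/K\rfloor$, the upper bound in (1) is equivalent to $D<Kn$. We will solve the game whenever

$$1\le D<Kn. \tag{2}$$

This consists of the range (1) and its boundary case $B=\lfloor A/K\rfloor$.

## 3. Analytical Characterization of Equilibrium Strategies

### 3.1. Marginal Equivalence

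A *lottery* is a probability distribution over allocations. A player uses it by drawing an allocation and permuting the battlefields uniformly at random. Given lotteries of S and W, let $P(x)$ and $Q(y)$ be the expected numbers of bids equal to $x$ and $y$, respectively. Let $w(y,x)$ be $1$, $\frac12$ or $0$ according as $y>x$, $y=x$ or $y<x$, and define

$$g(y):=\sum_xP(x)w(y,x),\qquad L(x):=\sum_yQ(y)w(y,x).$$

A bid $x\le B+1$ of S has *deficit* $z=B+1-x$. A *deficit vector* is an element of $[0..B+1]^K$ with sum $D$, and each one describes an allocation of S. We call $C(z):=P(B+1-z)$ the *profile* of his lottery, and we put $h(z):=L(B+1-z)$.

**Proposition 1.** *Suppose that two lotteries and a number $V$ satisfy $\sum_ig(y_i)\le V$ for every allocation of W and $\sum_iL(x_i)\ge V$ for every allocation of S. Then both lotteries are optimal, and*

$$\operatorname{val}(A,B,K)=1-2V/K^2 .$$

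*For $D\ge0$, the second condition holds if $\sum_ih(z_i)\ge V$ for every deficit vector.*

We compute $g$ and $h$ from $g(0)=P(0)/2$, $h(0)=0$, and

$$g(y)-g(y-1)=\frac{P(y)+P(y-1)}2,\qquad h(z)-h(z-1)=\frac{Q(B+1-z)+Q(B+2-z)}2. \tag{3}$$

From now on, we omit zero entries from allocations of W and from deficit vectors.

### 3.2. Preliminary Analysis

When $D>B$, S would like $g$ to be linear, so that all allocations of W perform equally well. By (3), he achieves this by spreading his bids evenly over the odd numbers. However, odd bids may be unable to add up to $A$. We therefore need larger classes of profiles.

For $B=2n$, we call a profile *flat* if

- $C(1)\ge C(3)\ge\dots\ge C(2n+1)=0$, and
- $C(2j)+\frac12\big(C(2j-1)+C(2j+1)\big)$ is the same for all $j\in[1..n]$.

**Lemma 1.** *If $B=2n$ and the profile is flat, then $\sum_ig(y_i)\le D/(n+1)$ for every allocation of W.*

For $B=2n-1$, let $\Omega$ put mass $1$ on each of the deficits $1,3,\dots,2n-1$. For a positive integer $m$ with $(n-1)/2\le m\le n-1$, let $\Pi_m$ put mass $1/m$ on each of the deficits $2i+1$ and $2(n-i)$, $i\in[1..m]$. We call a profile *$\eta$-balanced* if, on positive deficits, it equals

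$$u\,\Omega+\sum_ka_k\Pi_{m_k}\qquad\text{with }u,a_k\ge0,\quad\sum_ka_k=\eta .$$

Thus $\eta$ is the expected number of positive even deficits.

**Lemma 2.** *If $B=2n-1$ and the profile is $\eta$-balanced, then $\sum_ig(y_i)\le(BD+\eta)/(2n^2)$ for every allocation of W.*

The next lotteries allow W to exploit any even deficits that S is forced to use. For $B=2n-1$ and $\alpha\in\{0,\frac12,1\}$, with $n\ge2$ if $\alpha=1$, let $W_\alpha$ play $(2j-1,\,2n-2j)$ with probability proportional to $j-\alpha$, for $j\in[1..n]$.

**Lemma 3.** *Under $W_\alpha$, every deficit vector with $n_o$ odd entries and $n_e$ positive even entries satisfies*

$$\sum_ih(z_i)\ge\frac{(2n+1-4\alpha)D+(2\alpha-1)n_o+2\alpha n_e}{2n(n+1-2\alpha)} .$$

### 3.3. Analytical Characterization

An *unbiased rounding* of a real number $t$ is a random variable in $\{\lfloor t\rfloor,\lceil t\rceil\}$ with mean $t$.

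**Theorem 1.** *Assume (2). Then $\operatorname{val}(A,B,K)=1-2V/K^2$, where $V$ and optimal lotteries are as follows.*

***Regime Pattern 1: $D\le B$.*** *Let $\ell:=B+2-D$. Except in case (c),*

$$V=2-\frac1{\lceil(B+1)/\ell\rceil}-\frac1{\lceil(B+2)/\ell\rceil}.$$

*(a) If $\ell\nmid B+1$, let $m:=\lceil(B+1)/\ell\rceil$. Each player draws $j$ uniformly from $[0..m-1]$. S uses the deficits $(t,D-t)$, where $t$ is an unbiased rounding of $jD/(m-1)$. W plays $(t',B-t')$, where $t'$ is an unbiased rounding of $jB/(m-1)$.*

*(b) If $B+1=M\ell$, each player draws $j\in[1..M]$ with probability proportional to $j$. S uses the deficits $((j-1)\ell+1,(M-j)\ell)$, and W plays $(j\ell-1,(M-j)\ell)$. When $\ell=2$, $K\ge3$ and $M\ge3$, W uses the lottery (5) below instead.*

*(c) If $B=D=3$ and $K\ge3$, then $V=9/8$. S uses the deficits $(3)$ and $(1,1,1)$ with probabilities $\frac34$ and $\frac14$, and W plays $W_{1/2}$.*

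***Regime Pattern 2: $D>B=2n$.*** *Then*

$$V=\frac D{n+1}.$$

*W plays $(2j,2n-2j)$ with $j$ uniform on $[0..n]$. S plays any lottery with a flat profile.*

***Regime Pattern 3: $D>B=2n-1$.*** *Then*

$$V=\frac{BD+\eta}{2n^2},\qquad
\eta=\begin{cases}\dfrac{3n-D}{n-1}&\text{if $D$ is odd and $D<3n$,}\\[2mm]
\dfrac{D-(K-1)n}{n+1}&\text{if $D-K$ is odd and $D>(K-1)n$,}\\[2mm]
0&\text{otherwise.}\end{cases} \tag{4}$$

*W plays $W_1$, $W_0$ and $W_{1/2}$ in these three cases, respectively. S plays any lottery with an $\eta$-balanced profile.*

Theorem 2 shows that the required lotteries of S exist. In Patterns 2 and 3, assumption (2) forces $K\ge3$, so the first two cases of (4) are disjoint.

The special lottery in Pattern 1(b), where $M=n$, is as follows. With $u:=2/(n(n+1))$ and $j$ ranging over $[1..n-2]$, W plays

$$\begin{aligned}
&(2n-1)&&\text{with probability }2/n,\\
&(1,\,2j,\,2n-2-2j)&&\text{with probability }u/(n-2),\\
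&(2j,\,2n-1-2j)&&\text{with probability }u\,\big(n(n-1-j)-2\big)/(n-2).
\end{aligned} \tag{5}$$

**Regime Pattern 1.** S leaves at most two battlefields exposed, apart from case (c). The value is a step function of $D$. It takes an intermediate step when $\ell$ divides $B+1$.

*Example 1.* Let $(A,B,K)=(18,7,3)$. S plays $(8,8,2)$ and $(8,5,5)$ with probabilities $\frac23$ and $\frac13$. W plays $(7,0,0)$ and $(4,3,0)$ with the same probabilities. The value is $19/27$. △

**Regime Pattern 2.** W uses only even bids. If $D$ is odd, S needs an even bid, but he can use one at no cost.

*Example 2.* Let $(A,B,K)=(14,6,3)$. S plays $(7,5,2)$, $(7,4,3)$ and $(7,6,1)$ with probabilities $\frac16,\frac26,\frac36$. The value is $11/18$. △

**Regime Pattern 3.** Ideally, S would use $D/n$ odd deficits on average and no positive even ones. The number of odd deficits has the parity of $D$, and this creates two obstructions. In the first case of (4), a vector of odd deficits needs at least three entries, which is too many. In the second, it has at most $K-1$ entries, which is too few.

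*Example 3.* Let $(A,B,K)=(13,7,3)$, so that $\eta=\frac13$. S plays $(7,5,1)$ with probability $\frac13$. He plays each of $(7,3,3)$, $(5,5,3)$, $(8,3,2)$ and $(8,4,1)$ with probability $\frac16$. W plays $(4,3,0)$, $(5,2,0)$ and $(7,0,0)$ with probabilities $\frac16,\frac26,\frac36$. The value is $25/54$. △

Proposition 1 also certifies the six isolated instances.

**Proposition 2.** *For $K=3$, the following values hold.*

| $(A,B)$ | $(7,5)$ | $(13,9)$ | $(13,11)$ | $(19,13)$ | $(19,15)$ | $(19,17)$ |
|---|---|---|---|---|---|---|
| val | $5/18$ | $11/36$ | $43/288$ | $17/54$ | $47/225$ | $367/3564$ |

### 3.4. Parametric Analysis

The table below lists $V$ for $K=3$ and $B=7$. Pattern 1 covers $D\le7$, and parity corrections appear at $D=9,10,11$.

| $D$ | 1 | 2–4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
| $V$ | $1/2$ | $1$ | $7/6$ | $4/3$ | $31/20$ | $7/4$ | $2$ | $11/5$ | $29/12$ |

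For fixed $B$ and $D$, the quantity $V$ does not depend on $K$, apart from Pattern 1(c) and the second case of (4). The parity correction to $V$ is at most $1/(2n^2)$. For fixed $K$ and large $B$, Patterns 2 and 3 approach $2(KB-A)/B$, which is the corresponding quantity in the continuous game (Roberson 2006).

## 4. Equilibrium Computation

It remains to coordinate the deficits of S in Patterns 2 and 3. We use the following coupling result.

**Lemma 4.** *Let $X_1,\dots,X_k$ have nonincreasing probability mass functions on $\mathbb Z_{\ge0}$. Suppose that $S:=\sum_i\mathbb EX_i$ is an integer and that every $X_i$ is at most $S$. Then the variables can be coupled so that $\sum_iX_i=S$ almost surely.*

The profiles we need are not monotone, and the number of odd deficits must often vary from one allocation to the next. We therefore split each profile into at most two types of allocations. Each type is either explicit or covered by Lemma 4.

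**Theorem 2.** *In Regime Pattern 2, S has a lottery with a flat profile. In Regime Pattern 3, he has a lottery with an $\eta$-balanced profile, for $\eta$ given by (4).*

The proof specifies these profiles explicitly, which gives our last result.

**Corollary 1.** *Under (2), the value can be computed with $O(1)$ arithmetic operations. An optimal lottery of S supported on at most $B+1$ allocations can be computed in time polynomial in $K$ and $B$.*

## 5. Conclusion

We solved the discrete Colonel Blotto game in the intermediate range and in the six isolated instances left open by Dziubiński (2025). Treating the stronger player as a hider of missing units led to explicit optimal marginals, which we realized by splitting them into monotone pieces.

Apart from Proposition 2, we did not study the range $B\ge2(\lceil A/K\rceil-1)$. The subfamilies that Dziubiński analyzes there do not appear to include the case in which $K$ divides $A$ and $A-K$ is odd, and we make no claim about that case. Other directions are to describe all equilibria under (2) and to allow battlefields of different values.

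---

# Proofs of Statements

## EC.1. Proofs of Section 3

**Proof of Proposition 1.** After the random permutation, each bid of S has distribution $P/K$. Since $\operatorname{sign}(x-y)=1-2w(y,x)$, his expected payoff against an allocation $y$ is $1-\frac2{K^2}\sum_ig(y_i)$. Likewise, an allocation $x$ earns $1-\frac2{K^2}\sum_iL(x_i)$ against the lottery of W. This proves the first claim.

For the second, set $z_i=\max\{B+1-x_i,0\}$. Then $L(x_i)=h(z_i)$ and $\sum_iz_i\ge D$. Since $h$ is nondecreasing, we may lower the $z_i$ until their sum is $D$. ∎

**Proof of Lemma 1.** Let $p$ be the common value in the definition of flatness. Multiplying the $j$th expression by $2j$ and summing gives $pn(n+1)=\sum_zzC(z)=D$.

We have $g(0)=0$. By (3), for $k\in[1..n]$,

$$g(2k)-g(2k-2)=p,\qquad g(2k-1)=\frac{g(2k)+g(2k-2)}2-\frac{P(2k)-P(2k-2)}4 .$$

Flatness gives $P(2k)\ge P(2k-2)$. Hence $g(y)\le py/2$ on $[0..B]$, and $\sum_ig(y_i)\le pn=D/(n+1)$. ∎

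**Proof of Lemma 2.** Deficits equal to zero contribute nothing to $g$ on $[0..B]$, and $\Omega$ contributes $y/2$. The measure $\Pi_m$ corresponds to the bids $2i$ and $B-2i$ for $i\in[1..m]$. By (3), its contribution $g_m$ has $g_m(0)=0$ and increments

$$g_m(y)-g_m(y-1)=\frac{\mathbf 1[2\le y\le2m+1]+\mathbf 1[B-2m\le y\le B-1]}{2m},\qquad y\in[1..B].$$

This sequence is symmetric under $y\mapsto B+1-y$. It is nondecreasing on $[1..n]$, because $2m+1\ge n$ and $B-1\ge n$. A sum of a given number of consecutive terms is therefore smallest when these are the first terms. Thus $g_m$ is superadditive on $[0..B]$, and $\sum_ig_m(y_i)\le g_m(B)=2$.

It follows that $\sum_ig(y_i)\le uB/2+2\eta$. The total deficit of the profile is

$$D=un^2+(2n+1)\eta. \tag{6}$$

Eliminating $u$ gives the claim. ∎

**Proof of Lemma 3.** The weights $j-\alpha$ sum to $Z=n(n+1-2\alpha)/2$. By (3), the increment of $2Zh$ is

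- $n-\alpha$ at $z=1$,
- at least $n+1-2\alpha$ at even $z$, and
- $n-2\alpha$ at odd $z\ge3$.

Hence, for $z\in[0..2n]$,

$$2Zh(z)\ge(n+\tfrac12-2\alpha)z-\tfrac12\mathbf 1[z\text{ odd}]+\alpha\mathbf 1[z>0].$$

Summing over the entries gives the claim. ∎

**Proof of Theorem 1.** We verify the conditions of Proposition 1. We use Theorem 2, whose proof in Section EC.2 does not depend on this one.

*Regime Pattern 1(a).* Here $2\le\ell\le B$, $m\ge2$, $(m-1)\ell\le B$ and $B+2\le m\ell$. The claimed value is $V=2(m-1)/m$. Put $s=D/(m-1)$ and $s'=B/(m-1)$. Using $D=B+2-\ell$, we obtain

$$2\le s\le\ell\le s',\qquad D\ge(m-2)s'+2. \tag{7}$$

Extend $w$ to real arguments by $w(y,x)=\min\{1,\max\{0,(y-x+1)/2\}\}$. When one argument is an integer, $w$ is piecewise linear in the other with integer breakpoints. Unbiased rounding therefore leaves $g$ and $h$ unchanged, and we may compute with the unrounded bids.

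For $\sigma\ge2$, let $U_\sigma=\bigcup_{j\in\mathbb Z}[j\sigma,j\sigma+2]$. Let $\Phi_\sigma(t)$ be the length of $U_\sigma\cap[0,t]$, with $\Phi_\sigma(t)=0$ for $t<0$. An interval of length $t=k\sigma+r$, where $0\le r<\sigma$, meets $U_\sigma$ in a set whose length lies between

$$2k+\max\{0,r-\sigma+2\}=\Phi_\sigma(t-\sigma+2)\qquad\text{and}\qquad2k+\min\{r,2\}=\Phi_\sigma(t). \tag{8}$$

The upper bound shows that $\Phi_\sigma$ is subadditive on $[0,\infty)$.

The lottery of W puts mass $2/m$ on each bid $js'$, so $mh(z)=\Phi_{s'}(z)$ for $z\le B$. By subadditivity and (7),

$$m\sum_ih(z_i)\ge\Phi_{s'}(D)\ge2(m-1).$$

The lottery of S puts mass $2/m$ on each bid $\ell-1+js$, and its other bids equal $B+1$. Thus $mg(y)\le G(y):=\Phi_s(y-\ell+2)$ for $y\le B$.

The function $G$ is superadditive on $[0,\infty)$. Indeed, if $y'\le\ell-2$, then $G(y')=0$ and $G$ is nondecreasing. Otherwise, (8) and $s\le\ell$ give $G(y+y')-G(y')\ge\Phi_s(y-s+2)\ge G(y)$. Therefore

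$$m\sum_ig(y_i)\le G(B)=\Phi_s(D)=2(m-1).$$

*Regime Pattern 1(b).* Let $T=M(M+1)/2$. The claimed value is $V=(M^2-\frac12)/T$.

The lottery of S has $TP(j\ell)=j$ and $TP(j\ell-1)=M+1-j$ for $j\in[1..M]$, apart from additional bids equal to $B+1$. Write a bid of W as $y=j\ell+e$ with $-1\le e\le\ell-2$. Then

$$Tg(y)=j(M+1)-\begin{cases}(M+1+j)/2&\text{if }e=-1,\\ j/2&\text{if }e=0,\\ 0&\text{if }e\ge1.\end{cases}$$

For an allocation, let $J=\sum_ij_i$ and let $a$ count the entries with $e_i=-1$. We have $\sum_ie_i=(M-J)\ell-1$. There are three cases.

- If $J\le M-1$, then $T\sum_ig(y_i)\le M^2-1$.
- If $J\ge M$ and no $e_i$ is positive, then $a\ge1+2(J-M)$. Hence $T\sum_ig(y_i)=J(M+1)-a(M+1)/2-J/2\le M^2-\frac12$.
- If $J\ge M$ and some $e_i$ is positive, then $a\ge2+2(J-M)$. Hence $T\sum_ig(y_i)\le J(M+1)-a(M+1)/2\le M^2-1$.

Now consider the two-bid lottery of W. Write a deficit $z\le D$ as $z=k\ell+e$ with $2-\ell\le e\le1$. Then

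$$Th(z)=kM+\begin{cases}0&\text{if }e\le-1,\\ k/2&\text{if }e=0,\\ (M+k)/2&\text{if }e=1.\end{cases}$$

For a deficit vector, let $I=\sum_ik_i$ and let $b$ count the entries with $e_i=1$. We have $\sum_ie_i=(M-1-I)\ell+1$. Again there are three cases.

- If $I\ge M$, then $T\sum_ih(z_i)\ge M^2$.
- If $I=M-1$ and no $e_i$ is negative, then $b=1$ and $T\sum_ih(z_i)=M^2-\frac12$.
- In every other case, if $\ell\ge3$, then $b\ge2(M-I)$. Hence $T\sum_ih(z_i)\ge IM+bM/2\ge M^2$.

If $\ell=2$, then $b=2(M-1-I)+1$ and $b\le\min\{K,D\}$. So only the second case occurs when $K=2$ or $M=1$.

It remains to treat $\ell=2$, $K\ge3$ and $M=n\ge3$, where $D=B=2n-1$. The probabilities in (5) are positive and sum to $1$. With $\lambda=2/((n+1)(n-2))$, they give $Q(1)=u$ and

$$Q(2j)=\lambda(n-1-j),\qquad Q(2j+1)=u+\lambda(j-1)\qquad(j\in[1..n-1]).$$

Since $u+\lambda(n-2)=2/n$, equation (3) yields

$$h(z)=\frac zn-\frac\lambda2\min\Big\{\Big\lfloor\frac{z-1}2\Big\rfloor,\,n-2\Big\}\qquad(z\in[1..2n-1]).$$

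If a deficit vector has one positive entry, the minimum equals $n-2$. If it has at least two, then $n_o+2n_e\ge3$ because $D$ is odd. The minima then sum to at most $(D-n_o-2n_e)/2\le n-2$. In both cases,

$$\sum_ih(z_i)\ge\frac{2n-1}n-\frac1{n+1}=V.$$

*Regime Pattern 1(c).* The profile of S is $\frac34\Omega$. Lemma 2 with $\eta=0$ and Lemma 3 with $\alpha=\frac12$ both give $9/8$.

*Regime Pattern 2.* The lottery of W has $Q(2j)\ge2/(n+1)$ for $j\in[0..n]$. By (3), $h(z)\ge z/(n+1)$, so $\sum_ih(z_i)\ge D/(n+1)$. Lemma 1 gives the matching bound.

*Regime Pattern 3.* Lemma 2 gives the upper bound, and we obtain the lower bound from Lemma 3.

In the first case of (4), $D$ is odd and exceeds $2n$. Every deficit vector thus has at least two positive entries, so $n_o+2n_e\ge3$. Taking $\alpha=1$ gives

$$\sum_ih(z_i)\ge\frac{(2n-3)D+3}{2n(n-1)}=\frac{BD+\eta}{2n^2}.$$

In the second case, $n_o\equiv D\not\equiv K\pmod2$, so $n_o\le K-1$. Taking $\alpha=0$ gives

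$$\sum_ih(z_i)\ge\frac{(2n+1)D-(K-1)}{2n(n+1)}=\frac{BD+\eta}{2n^2}.$$

In the third case, $\alpha=\frac12$ gives $BD/(2n^2)$. ∎

**Proof of Proposition 2.** First let $(A,B)=(3m+1,2m+1)$ with $m\in\{2,4,6\}$. S chooses uniformly from the following allocations.

- For $m=2$: $(4,2,1)$, $(3,3,1)$.
- For $m=4$: $(8,4,1)$, $(6,5,2)$, $(7,5,1)$, $(7,3,3)$.
- For $m=6$: $(12,6,1)$, $(10,5,4)$, $(9,8,2)$, $(11,7,1)$, $(11,5,3)$, $(9,7,3)$.

On $[1..2m]$, $P$ equals $2/m$ at odd bids and $1/m$ at even bids. Thus $g(y)=(3y-1)/(2m)$ on $[1..2m]$, with $g(0)=0$ and $g(2m+1)=3$. Hence $\sum_ig(y_i)\le3+\frac1{2m}$.

W plays $(y,2m+1-y,0)$ with $y$ uniform on $[1..m]$. Then $L(x)\ge(2m+\frac12-x)/m$ for all $x\ge0$, so $\sum_iL(x_i)\ge3+\frac1{2m}$. Therefore $V=3+\frac1{2m}$.

For the other three instances, subscripts denote relative weights. The vectors $\delta$ and $\delta'$ are indexed from $0$.

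*Instance $(13,11)$.*

- S: $(8,4,1)_{24}$, $(8,3,2)_{12}$, $(6,6,1)_{14}$, $(7,5,1)_{23}$, $(7,3,3)_{14}$, $(5,5,3)_9$.
- W: $(8,2,1)_3$, $(8,3,0)_7$, $(6,5,0)_8$, $(5,4,2)_3$, $(7,4,0)_7$, $(7,2,2)_4$.
- $192g(y)=67y+\delta(y)$, with $\delta=(0,-6,0,-6,0,-2,0,-2,4)$.
- $64L(x)=164-19x+\delta'(x)$, with $\delta'=(6,0,2,0,2,0,0,0,-2)$.

*Instance $(19,15)$.*

- S: $(10,8,1)_{42}$, $(10,7,2)_9$, $(12,5,2)_3$, $(12,4,3)_{24}$, $(12,6,1)_{36}$, $(11,5,3)_{50}$, $(9,9,1)_{23}$, $(9,7,3)_{15}$, $(9,5,5)_1$, $(7,7,5)_{22}$.
- W: $(12,2,1)_2$, $(12,3,0)_3$, $(10,5,0)_4$, $(8,7,0)_4$, $(7,6,2)_1$, $(9,6,0)_4$, $(9,4,2)_2$, $(11,2,2)_1$, $(11,4,0)_4$.
- $450g(y)=107y+\delta(y)$, with $\delta=(0,-6,0,-6,0,-6,0,-3,0,-3,3,-3,3)$.
- $100L(x)=239-19x+\delta'(x)$, with $\delta'=(23,0,1,0,1,0,1,0,1,0,-1,0,-1)$.

*Instance $(19,17)$.*

- S: the same ten allocations as for $(19,15)$, in the same order, with weights $78,15,6,42,63,88,37,27,2,38$.
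- W: $(12,4,1)_1$, $(12,3,2)_{31}$, $(12,5,0)_{61}$, $(10,7,0)_{63}$, $(7,6,4)_{28}$, $(9,8,0)_{63}$, $(9,6,2)_{48}$, $(9,4,4)_{10}$, $(11,4,2)_{74}$, $(11,6,0)_{17}$.
- $1584g(y)=377y+\delta(y)$, with $\delta=(0,-21,0,-21,0,-21,0,-15,0,-15,0,-15,6)$.
- $792L(x)=2136-169x+\delta'(x)$, with $\delta'=(36,0,15,0,15,0,15,0,15,0,-15,0,-15)$.

Beyond the listed indices we have $g=3$ and $L=0$, so $\delta\le-27$ and $\delta'>0$.

Every allocation of W contains an odd bid and at most one bid with $\delta>0$. Such a bid is accompanied by an odd bid of at most $3$ in the first instance, and of at most $5$ in the others. Hence $\sum_i\delta(y_i)$ is at most $-2$, $-3$ and $-15$, respectively.

Every allocation of S contains at most one bid with $\delta'<0$. Since $A$ is odd, such a bid is accompanied by an even bid of at most $4$ in the first instance, and of at most $8$ in the others. Hence $\sum_i\delta'(x_i)\ge0$.

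Both bounds equal $V=245/64$, $89/25$ and $3197/792$, respectively. Proposition 1 gives the stated values. ∎

## EC.2. Proofs of Section 4

**Proof of Lemma 4.** We use induction on $S$. The case $S=0$ is trivial, so let $S\ge1$.

*Step 1: uniform distributions.* Suppose that $X_i$ is uniform on $[0..l_i]$, so that $\sum_il_i=2S$ and $l_i\le S$.

If $k\ge4$, the two smallest lengths $l,l'$ satisfy $l+l'\le S$. Draw $l+l'+1$ independent uniform points of $[0,1]$. Let $X$ and $X'$ count how many of the first $l$ points and of the next $l'$ points, respectively, lie below the last point. Then $X$, $X'$ and $X+X'$ are uniform on $[0..l]$, $[0..l']$ and $[0..l+l']$. We may thus merge the two variables, and recover them later from their conditional law given the sum.

After merging, or padding with zeros, we have $k=3$ and $l_1\ge l_2\ge l_3$. If $l_3=0$, then $l_1=l_2=S$ and we take $X_2=S-X_1$.

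Otherwise $l_2\le S-1$. Put $\beta=S-l_1=l_2+l_3-S\in[0..l_3]$. With probability $1/(l_1+1)$, output $(0,\,l_2-U,\,l_3-\beta+U)$ with $U$ uniform on $[0..\beta]$. This vector has sum $S$. It exhausts the mass of $X_1$ at $0$. For $i=2,3$, it removes equal masses, each at most $1/(l_i+1)$, from the largest $\beta+1$ values of $X_i$.

After normalization, the remaining laws of $X_1-1$, $X_2$ and $X_3$ are nonincreasing. They are bounded by $S-1$ and have total mean $S-1$. The induction hypothesis couples them.

*Step 2: general distributions.* Consider the nonnegative measures on $\{x\in[0..S]^k:\sum_ix_i=S\}$ whose marginals can be subtracted from the given mass functions leaving nonnegative, nonincreasing functions. This set is compact and contains $0$. Choose a member of maximum mass, and suppose that its mass is less than $1$.

The normalized remainders $p_1,\dots,p_k$ again satisfy the hypotheses with the same $S$. Call $d$ a *corner* of $p_i$ if $p_i(d)>p_i(d+1)$. Each $p_i$ is a mixture of the uniform laws on $[0..d]$ over its corners $d$. Hence the smallest corners sum to at most $2S$, and the largest sum to at least $2S$.

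Switch from the smallest corners to the largest, one index at a time. Each switch adds at most $S$, so we find corners $d_i$ with $S\le\sum_id_i\le2S$. Let $S'=\sum_id_i-S\in[0..S]$. Then

$$\sum_i\min\{d_i,S'\}\ge2S'.$$

This is clear if two of the $d_i$ exceed $S'$. It follows from $d_i\le S$ if exactly one does, and from $S\ge S'$ if none does.

Choose integers $0\le l_i\le\min\{d_i,S'\}$ with sum $2S'$. By Step 1 or the induction hypothesis, there are uniform variables $U_i$ on $[0..l_i]$ with sum $S'$. The vector $(d_i-U_i)_i$ has sum $S$, and its $i$th marginal decreases only at the corner $d_i$. A small multiple of its law can therefore be subtracted as well, which contradicts maximality. ∎

**Proof of Theorem 2.** We apply Lemma 4 to deficits of the form $c+2X$, where $c$ is a constant.

*Regime Pattern 2.* Flatness is preserved by mixing lotteries and by adding profiles on disjoint sets of battlefields. We distinguish four cases.

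(i) Let $D$ be even with $2n\le D\le Kn$. Use deficits $2X_i$, where each $X_i$ is a mixture of the point mass at $0$ and the uniform law on $[0..n]$, with mean $D/(2K)\le n/2$. Lemma 4 applies with $S=D/2\ge n$. The profile is constant on $\{2,4,\dots,2n\}$ and zero on odd deficits, so it is flat.

(ii) Let $D=2n+1$. Use $(2j,\,2n+1-2j)$ with probability $j/T$ for $j\in[1..n]$, where $T=n(n+1)/2$. Then $C(2j)=j/T$ and $C(2j-1)=(n+1-j)/T$, which is flat.

(iii) Let $D=2n+2t+1$ with $t\in[1..n-1]$. With probability $1/(2t)$, draw $i$ uniformly from $[0..n-1]$ and use

$$\big(2i+1,\ 2(n+t-i)\big)\ \text{ if }i\ge t,\qquad\big(2i+1,\ 2(t-i),\ 2n\big)\ \text{ if }i<t.$$

Conditionally on this branch, each deficit in $[1..2n]$ has expected count $1/n$, and the deficit $2n$ has an additional $t/n$.

With the remaining probability, use $(2X_1+1,2X_2,\dots,2X_K)$. Here $X_1$ is uniform on $[0..n-1]$. The other variables are mixtures as in (i), with total mean $(D-n)/2\le(K-1)n/2$. Lemma 4 applies with $S=n+t$.

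The overall profile equals $1/n$ on $\{1,3,\dots,2n-1\}$. It is constant on positive even deficits, apart from an additional $1/(2n)$ at $2n$. Hence it is flat.

(iv) Let $D\ge4n+1$ be odd. Use (ii) on two battlefields. Use (i) on the other $K-2$, with total $D-2n-1\in[2n..(K-2)n]$.

*Regime Pattern 3.* We refer to the odd deficit $2i+1$ by its *index* $i\in[0..n-1]$. In each case, we fix a target profile satisfying (6) and construct part of the lottery. The remainder of the profile then automatically has total deficit $D$ per unit of remaining probability. This gives the mean condition of Lemma 4.

**Case A: $D$ is odd and $D<3n$.** Write $\nu=n-1$ and $D=2n+1+2t$, so that $0\le2t<\nu$ and $\eta=1-2t/\nu$. If $t=0$, use $(2i+1,\,2(n-i))$ with $i$ uniform on $[1..\nu]$. Its profile is $\Pi_\nu$.

Let $t\ge1$, and define

$$\mu=1-\eta=\frac{2t}\nu,\quad J=\Big\lfloor\frac\nu{2t}\Big\rfloor,\quad m_j=\nu-jt\ \ (j\in[1..J]),\quad a=\frac\eta{\sum_jm_j},\quad u=\frac{3\mu}n .$$

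The target $u\Omega+\sum_jam_j\Pi_{m_j}$ satisfies (6). It is $\eta$-balanced because $m_j\ge\nu/2$. The same inequality gives $Ja\le2\eta/\nu$. Since $J>\nu/(2t)-1=\eta\nu/(2t)$ and $\nu\ge2$, we obtain

$$Jat\le\mu,\qquad a\le\frac{4t}{\nu^2}\le\frac{6t}{\nu(\nu+1)}=u. \tag{9}$$

For each $j\in[1..J]$ and $i\in[1..m_j]$, use the pair $\big(2(i+t)+1,\ 2(n-i)\big)$ with probability $a$. These pairs have sum $D$ and total probability $\eta$, and they supply exactly the even deficits of the target.

For each $j$, the target contains the indices $[1..m_j]$, whereas the pairs use $[t+1..m_j+t]$. The intervals $[m_j+1..m_j+t]$ partition $[m_J+1..\nu]$. The remaining mass on the indices is therefore

$$R(i)=R_0(i)+Ja\,\mathbf 1[1\le i\le t],\qquad R_0(i):=u-a\,\mathbf 1[i>m_J].$$

Its total is $un=3\mu$. By (9), $R_0$ is nonnegative and nonincreasing. For $\vartheta\in[0,1]$, let

$$R_1(i)=Ja\,\mathbf 1[1\le i\le t]+\vartheta R_0(i)\,\mathbf 1[i\ge1].$$

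The total of $R_1$ is at most $\mu$ at $\vartheta=0$, by (9). It equals $3\mu-u\ge\mu$ at $\vartheta=1$. Choose $\vartheta$ so that it equals $\mu$, and put $R_2=R_3=(R-R_1)/2$.

Then $R_1/\mu$ is a nonincreasing law on $[1..\nu]$, while $R_2/\mu$ and $R_3/\mu$ are nonincreasing laws on $[0..\nu]$. The three indices must sum to $(D-3)/2=\nu+t$. After subtracting $1$ from the first index, Lemma 4 applies with $S=\nu+t-1\ge\nu$. Using the resulting triples with probability $\mu$ completes the lottery.

**A lottery for the remaining cases.** Suppose now that $D$ is even or $D\ge3n$. Let $N$ be the largest integer with $N\equiv D\pmod2$ and $Nn\le D$, and put $s=D-Nn$. Then

$$2\le N\le K-1,\qquad0\le s\le2n-1,\qquad s\equiv N(n-1)\pmod 2.$$

If $s>0$, then $n\ge2$. If $s=1$, then $N\ge3$.

Write $s=s_1+\dots+s_N$ with integers that differ by at most $1$. Unless $s=1$, we have $s_k\le s/2$. Indeed, $s$ is even when $N=2$, and $\lceil s/3\rceil\le s/2$ for $s\ge2$. In all cases $s_k\le n-1$.

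The lengths $l_k=n-1-s_k$ differ by at most $1$ and have an even sum. Hence none exceeds half of that sum. Apply Lemma 4 to uniform variables $X_k$ on $[0..l_k]$, and take the indices $n-1-X_k$. This gives a lottery $\Lambda$ with $N$ odd deficits of sum $D$. Its mass on the indices is the nondecreasing function

$$\rho(i)=\sum_{k=1}^N\frac{\mathbf 1[i\ge s_k]}{n-s_k},\qquad\text{with maximum }\ \rho_*=\sum_{k=1}^N\frac1{n-s_k}.$$

If $s=0$, then $\eta=0$ and $\Lambda$ has profile $(N/n)\Omega$, as required. Assume $s>0$. The second case of (4) occurs exactly when $N=K-1$.

**Case B: $N\le K-2$.** The target is $u\Omega$ with $u=D/n^2$. Use $\Lambda$ with probability $\theta=1-s/(2n)$.

We check that $\theta\rho_*\le u$. If $s\ge2$, then $\theta/(n-s_k)\le1/n$ for every $k$, so $\theta\rho_*\le N/n\le u$. If $s=1$, then

$$\theta\rho_*\le\frac{N-1}n+\frac\theta{n-1}=\frac Nn+\frac1{2n(n-1)}\le\frac Nn+\frac1{n^2}=u.$$

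Thus $u-\theta\rho$ is nonnegative and nonincreasing. Its total is $D/n-\theta N=(N+2)(1-\theta)$. Give $N+2\le K$ indices the law proportional to it. Lemma 4 applies with $S=(D-N-2)/2$, since

$$2S-2(n-1)=(N-2)(n-1)+s-2\ge0 .$$

The inequality holds because $(N-2)(n-1)+s$ is positive and even.

**Case C: $N=K-1$.** Here $s<n$ and $\eta=s/(n+1)$. The target is $u\Omega+\eta\Pi_{n-1}$ with $u=(N-\eta)/n$, which satisfies (6). Use $\Lambda$ with probability $1-\eta$.

We check that $(1-\eta)\rho_*\le u$, which is equivalent to

$$\sum_{k=1}^N\frac{n(n+1-s)}{n-s_k}\le\sum_{k=1}^N(n+1-s_k). \tag{10}$$

For $s\ge2$, this holds term by term, because

$$(n+1-s_k)(n-s_k)\ge n(n+1)-2ns_k\ge n(n+1-s).$$

For $s=1$, it reads $nN+n/(n-1)\le nN+N-1$, which holds since $N\ge3$ and $n\ge2$. Thus $R=u-(1-\eta)\rho$ is nonnegative and nonincreasing, with total $(N-1)\eta$.

With probability $\eta$, use the following $N+1=K$ deficits:

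- one uniform on $\{2,4,\dots,2n-2\}$;
- one uniform on $\{3,5,\dots,2n-1\}$;
- $N-1$ odd deficits whose indices have the law proportional to $R$.

The first two supply $\eta\Pi_{n-1}$, and the others supply $R$. Subtracting the smallest values $2,3,1,\dots,1$ and halving gives nonincreasing laws with total mean $S=(D-N-4)/2$. The first two are bounded by $n-2$, and the others by $n-1$.

Let $\kappa=(N-2)(n-1)+s$, which is positive and even. Then $S=n-1+(\kappa-4)/2$, so Lemma 4 applies if $\kappa\ge4$.

If $\kappa=2$, then either $(N,s)=(2,2)$ or $(N,n,s)=(3,2,1)$. In both cases (10) is an equality, so $R(n-1)=0$. All variables are then bounded by $n-2=S$, and Lemma 4 applies again. ∎

**Proof of Corollary 1.** The first claim follows from Theorem 1. For the second, Theorem 1 and the proof of Theorem 2 give an explicit, realizable optimal profile $C$.

Following Behnezhad et al. (2023), consider the network with nodes $(k,d)\in[0..K]\times[0..D]$. It has an arc labeled $z$ from $(k-1,d)$ to $(k,d+z)$ for each $z\in[0..B+1]$ with $d+z\le D$. Deficit vectors correspond to paths from $(0,0)$ to $(K,D)$.

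A linear program of polynomial size finds a unit flow that sends a total of $C(z)$ over the arcs labeled $z$. A path decomposition of this flow is a lottery with profile $C$. Profiles have $B+2$ coordinates and satisfy the two independent equations $\sum_zC(z)=K$ and $\sum_zzC(z)=D$. Carathéodory's reduction therefore leaves at most $B+1$ allocations, and it runs in polynomial time. ∎
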